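# A short proof of the Boswell–Mukundan theorem on Rees algebras of almost linearly presented ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boswell and Mukundan gave three descriptions of the equations of the Rees algebra of an almost linearly presented perfect ideal of height two: as a colon ideal, as a symbolic power of a divisor and, for ideals with $d+1$ generators in $d$ variables, by iterated Jacobian duals. We derive all three from one lemma on saturations, which is proved by setting a variable equal to zero in a Koszul complex. The proof works over any field and uses only textbook commutative algebra.

## 1. Introduction

### 1.1. The theorem

Let $k$ be a field and put
$$R=k[x_1,\dots,x_d],\qquad U=k[T_1,\dots,T_m],\qquad S=R\otimes_kU,\qquad \mathfrak m=(x_1,\dots,x_d)S .$$
We write $x$ and $T$ for the row vectors of variables. Unless stated otherwise, *degree* and *homogeneous* refer to the grading $\deg x_i=1$, $\deg T_j=0$. We write $\mathfrak a^{\rm sat}=\mathfrak a:\mathfrak m^\infty$, and $I_r(M)$ for the ideal of $r\times r$ minors of a matrix $M$.

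Let $I=(\alpha_1,\dots,\alpha_m)\subset R$ be a perfect ideal of height two, with $m\times(m-1)$ Hilbert–Burch matrix $\varphi$. We make two assumptions.

* The matrix $\varphi$ is *almost linear*. Its first $m-2$ columns form a matrix $\varphi'$ of linear forms, and its last column consists of forms of degree $n\ge1$.
* The ideal $I$ satisfies $G_d$. That is, $\mu(I_{\mathfrak p})\le\operatorname{ht}\mathfrak p$ for all primes $\mathfrak p\supseteq I$ of height less than $d$, where $\mu$ is the minimal number of generators.

Let $\mathcal A$ be the kernel of $S\to\mathcal R(I)=R[It]$, $T_i\mapsto\alpha_it$. Write
$$T\varphi=[L_1,\dots,L_{m-2},g],\qquad L=[L_1,\dots,L_{m-2}]=xB,\qquad \mathcal L=(L,g),$$
where $B$ is a $d\times(m-2)$ matrix of linear forms in $T$. Let $B'$ be $B$ without its last row. Put
$$J=(L)+I_d(B),\qquad A=S/J,\qquad K=(L,x_d)+I_{d-1}(B').$$
A bar denotes the image of an ideal in $A$. Elements keep their names in $A$.

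The *iterated Jacobian duals* are defined as follows [BM, Definition 4.1]. Start with $B_1=[B\mid v]$, where $g=xv$. Obtain $B_{i+1}$ by appending columns to $B_i$ so that
$$(xB_{i+1})=(xB_i)+\bigl(I_d(B_i)\cap\mathfrak m\bigr).$$

If $m=d+1$, we also define *Sylvester forms*. Put $g_0=g$. For $1\le i\le n$, write $g_{i-1}=xv_i$, with $v_i$ a column of forms of degree $n-i$, and put $g_i=\det[B\mid v_i]$.

**Theorem** (Boswell–Mukundan).

**(a)** *One has $\mathcal A=\mathcal L:\mathfrak m^n$. If $m>d$, no smaller exponent suffices.*

**(b)** *The ring $A$ is a domain, $\overline K$ is unmixed of height one, $J\subseteq\mathcal A$, and*
$$\overline{\mathcal A}=\frac{g}{x_d^{\,n}}\;\overline K^{(n)} .$$
*In particular $\overline{\mathcal A}\cong\overline K^{(n)}(-1)$, the shift being in the $T$-degree.*

**(c)** *If $m=d+1$, then for all choices in the constructions above,*
$$\mathcal A=\mathcal L+(g_1,\dots,g_n)=\mathcal L+I_d(B_n).$$
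*The special fiber ring is $\mathcal F(I)=U/(g_n)$, and $g_n$ is a nonzero form of $T$-degree $n(d-1)+1$.*

This contains Theorems 1.2, 1.3 and 1.5 of [BM], in their detailed forms 3.7, 3.11 and 5.3, together with Remark 3.12.

### 1.2. Previous results and proofs

The case $n=1$ is due to Morey and Ulrich [MU]. The case $d=2$, and the idea of treating $\mathcal A$ as a divisor on $A$, are due to Kustin, Polini and Ulrich [KPU1]. Iterated Sylvester forms for $d=2$, $m=3$ appear in [CHW, HSV].

The proof in [BM] has three layers.

* Part (a) uses the linear type theorem coming from approximation complexes, an induction on prime saturations, and structure theorems for residual intersections such as those in [BKM, HU].
* Part (b) adds the Cohen–Macaulayness of $A$ and $A/\overline K$, Serre's condition $S_2$, and a calculation in codimension one.
* Part (c) adds strong Cohen–Macaulayness, a criterion for the equality of symbolic and ordinary powers, and a uniqueness theorem for iterated Jacobian duals.

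The extensions to modules [C] and to hypersurface rings [W] build on this work.

The shortest earlier route to (a) that I know is that of Kustin, Polini and Ulrich [KPU2], which allows arbitrary column degrees. It combines the linear type theorem with their degree bounds for local cohomology along approximate resolutions [KPU3]. It gives the exponent, but not the determinantal equations needed in (b) and (c). For $m=d+1$, the other standard tool is Jouanolou duality, made explicit by Morley forms; see [J, KM, CPU].

### 1.3. What is new

The theorem is not new; the contribution is the proof. It rests on three points.

1. A single elementary induction (Lemma 1) gives both a degree bound for a saturation and its determinantal generators in the critical degree.
2. The four ideals $J$, $K$, $\mathcal A$ and the preimage of $\overline K^{(n)}$ are the saturations of $(L)$, $(L,x_d)$, $(L,g)$ and $(L,x_d^n)$. The same lemma applies to each, and (a) and (b) follow.
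3. When $m=d+1$, the inverse of $\mathfrak mA$ is $A+A\tau$ for a single fraction $\tau$. Taking a Sylvester determinant is multiplication by $\tau$, and (c) follows.

No local cohomology, spectral sequence, duality, approximation complex or theorem on residual intersections is used. We also never need to prove that $A$ or $A/\overline K$ is Cohen–Macaulay.

The conclusions of Lemma 1 are of a known kind. For the degree bound compare [KPU3], for linear forms [BKM], and for $d$ forms in $d$ variables the theory of inertia forms [J]. Induction by a general hyperplane is the classical device of Castelnuovo–Mumford regularity. Here we apply it to explicit Koszul cycles, so that it also produces the determinants. Lemma 2 is the standard dimension count for symmetric algebras (compare [Av, HR]), and we prove it in full.

Besides primary decomposition, Krull's height theorem and Cramer's rule, we use two textbook facts [M, Theorems 15.1, 16.5, 17.4, 17.6].

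* **(F1)** Let $P$ be a prime of a polynomial ring $D[y_1,\dots,y_r]$ over a Noetherian ring $D$, and let $\mathfrak p=P\cap D$ have residue field $\kappa(\mathfrak p)$. Then $\operatorname{ht}P=\operatorname{ht}\mathfrak p+\operatorname{ht}P\kappa(\mathfrak p)[y]$.
* **(F2)** If $c$ elements of a regular local ring generate an ideal of height $c$, then this ideal is unmixed, and their Koszul homology $H_i$ vanishes for $i>0$.

## 2. The saturation lemma

Call an element of an $S$-module *torsion* if a power of $\mathfrak m$ kills it. Let $f=[f_1,\dots,f_c]$ be a row of elements of $S$. At a prime not containing $\mathfrak m$, the ideals $(f)$ and $(f)^{\rm sat}$ have the same localization. Moreover, no associated prime of $(f)^{\rm sat}$ contains $\mathfrak m$. So (F2) gives:

> $(\ast)$ If $\operatorname{ht}(f)^{\rm sat}\ge c$, then $H_i(f;S)$ is torsion for $i>0$, and every associated prime of $(f)^{\rm sat}$ has height $c$.

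**Lemma 1.** *Let $f=xM$, where $M$ is a $d\times c$ matrix over $S$ whose $j$-th column consists of forms of degree $\delta_j\ge0$. Put $\delta=\delta_1+\dots+\delta_c$. Suppose that $H_i(f;S)$ is torsion for all $i>0$. Then $(f)^{\rm sat}$ agrees with $(f)+I_d(M)$ in degree $\delta$, and with $(f)$ in all higher degrees. In particular,*
$$(f)^{\rm sat}=(f):\mathfrak m^{\delta+1},\qquad\text{and}\qquad (f)^{\rm sat}=(f)+I_d(M)\ \text{ if }\delta=0 .$$

*Proof.* Extending the field, we may assume that $k$ is infinite. Let $\Lambda$ be the exterior algebra over $U$ on $e_1,\dots,e_c$. Give $e_j$ degree $\delta_j$, so that $\Lambda$ vanishes in degrees above $\delta$. Let $C=S\otimes_U\Lambda$, and let $C_i$ be its $i$-th exterior component.

Let $\beta_l$ be contraction with the $l$-th row of $M$, that is, the $S$-linear antiderivation of $C$ with $\beta_l(e_j)=M_{lj}$. The maps $\beta_l$ preserve degree, anticommute, and have square zero. The Koszul differential of $f$ is
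$$\partial=x_1\beta_1+\dots+x_d\beta_d ,$$
and it raises degree by one.

**Claim.** *If $z\in C_i$ is a homogeneous cycle of degree at least $\delta$ whose homology class is torsion, then*
$$z=\beta_d\cdots\beta_1b+\partial u\qquad\text{for some }b\in\Lambda,\ u\in C. \tag{1}$$

In (1) we may take $b$ of the same degree as $z$. So if $z$ satisfies (1) and $\deg z>\delta$, then $z$ is a boundary. The lemma follows from the case $i=0$, because $\beta_d\cdots\beta_1(C_d)=I_d(M)$, and $\mathfrak m I_d(M)\subseteq(f)$ by Cramer's rule.

We prove the claim for all $i$ by induction on $d$. If $d=0$, take $b=z$.

Let $d>0$. By prime avoidance, some nonzero $k$-linear combination of the $x_l$ is a nonzerodivisor on $S/(f)^{\rm sat}$. We may assume it is $x_d$, since a linear change of the variables only multiplies $\beta_d\cdots\beta_1$ by a nonzero scalar. The kernel of $x_d$ on $H_0(C)=S/(f)$ is then torsion. The long exact sequence of
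$$0\to C\xrightarrow{\,x_d\,}C\to C/x_dC\to0$$
shows that $H_j(C/x_dC)$ is torsion for all $j>0$. Now $C/x_dC$ is the Koszul complex over $U[x_1,\dots,x_{d-1}]$ defined by the first $d-1$ rows of $M$ modulo $x_d$. So the induction hypothesis applies to it.

Suppose first that $x_dz$ is a boundary, say $x_dz=\partial h$ with $h\in C_{i+1}$ of the same degree as $z$. Modulo $x_d$, the element $h$ is a cycle, and its class is torsion because $i+1>0$. By induction,
$$h=\beta_{d-1}\cdots\beta_1b+\partial u'+x_du\qquad\text{with }b\in\Lambda,\ u,u'\in C .$$
Apply $\partial$. Since $\beta_l\beta_{d-1}\cdots\beta_1=0$ for $l<d$, we obtain
$$x_dz=x_d\,\beta_d\cdots\beta_1b+x_d\,\partial u .$$
Cancelling $x_d$ gives (1).

In general, let $N\ge1$ be least such that $x_d^Nz$ is a boundary. If $N\ge2$, the case just treated applies to $x_d^{N-1}z$. This cycle has degree greater than $\delta$, so it is a boundary, contrary to the choice of $N$. Hence $N=1$, and the claim is proved. ∎

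## 3. A dimension count

This is the only place where $G_d$ is used.

**Lemma 2.** *Let $\psi$ be $\varphi$ or $\varphi'$, and let $c$ be its number of columns. Then $(T\psi)^{\rm sat}$ is a prime of height $c$ that meets $R$ in zero. Moreover $\mathcal L^{\rm sat}=\mathcal A$.*

*Proof.* Let $F$ be the fraction field of $R$. The entries of $T\psi$ are $c$ independent linear forms of $F[T]$. So $Q=(T\psi)F[T]\cap S$ is a prime of height $c$ with $Q\cap R=0$, and it contains $(T\psi)^{\rm sat}$. If $\psi=\varphi$, these forms generate the kernel of $F[T]\to F[t]$, $T_i\mapsto\alpha_it$, and hence $Q=\mathcal A$.

Let $P$ be a minimal prime of $(T\psi)$ not containing $\mathfrak m$. Then $\mathfrak p=P\cap R$ is homogeneous and is not the irrelevant ideal, so $\operatorname{ht}\mathfrak p<d$. Over $\kappa(\mathfrak p)$ the matrix $\varphi$ has rank $m-\mu(I_{\mathfrak p})$. Deleting $m-1-c$ columns shows that $\psi$ has rank at least $c+1-\mu(I_{\mathfrak p})$. By Krull's theorem and (F1),
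$$c\ \ge\ \operatorname{ht}P\ \ge\ \operatorname{ht}\mathfrak p+c+1-\mu(I_{\mathfrak p}).$$
Thus $\mu(I_{\mathfrak p})>\operatorname{ht}\mathfrak p$, and $G_d$ forces $I\not\subseteq\mathfrak p$. Then $\mu(I_{\mathfrak p})=1$, so $\mathfrak p=0$ and $P=Q$.

By $(\ast)$, the ideal $(T\psi)^{\rm sat}$ is therefore $Q$-primary. It has the same extension to $F[T]$ as $Q$, so it equals $Q$. ∎

## 4. Proof of the theorem

### The equality in (a)

By Lemma 2 and $(\ast)$, Lemma 1 applies to $f=[L,g]$, with $\delta=n-1$. Hence
$$\mathcal A_j=\mathcal L_j\ \text{ for } j\ge n,\qquad\text{and}\qquad\mathcal A=\mathcal L:\mathfrak m^n. \tag{2}$$

### Part (b)

In the same way, Lemma 1 applies to $f=L$, with $\delta=0$, and gives $J=(L)^{\rm sat}$. By Lemma 2, $J$ is a prime of height $m-2$, contained in $\mathcal A$, and $x_d\notin J$. Also $g\notin J$, since otherwise $J$ would contain the ideal $\mathcal L^{\rm sat}=\mathcal A$ of height $m-1$.

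Write $A:\mathfrak m^r$ for the set of elements $q$ of the fraction field of $A$ with $\mathfrak m^rq\subseteq A$. Let $h\in S\setminus J$ be homogeneous of degree $r\ge1$. We claim that
$$\overline{(L,h)^{\rm sat}}=h\,(A:\mathfrak m^r). \tag{3}$$

The ideal $(L,h)^{\rm sat}$ properly contains the prime $J$, so its height is at least $m-1$. By $(\ast)$ and Lemma 1 it equals $(L,h):\mathfrak m^r$, which gives the inclusion $\subseteq$. Conversely, let $q\in A:\mathfrak m^r$. Then $hq\in A$, because $h\in\mathfrak m^r$. A lift of $hq$ to $S$ is multiplied by $\mathfrak m^r$ into $J+(h)\subseteq(L,h)^{\rm sat}$, so it lies in this saturation. This proves (3).

Now put $K_r=(L,x_d^r)^{\rm sat}$. We have $[L,x_d]=x[B\mid\varepsilon]$ with $\varepsilon=(0,\dots,0,1)^{\mathsf t}$, and $I_d([B\mid\varepsilon])=I_{d-1}(B')$ by expansion along the last row. So Lemma 1 gives $K_1=K$.

By $(\ast)$, each $K_r$ is unmixed of height $m-1$. Its associated primes are the minimal primes of $(L,x_d)$ not containing $\mathfrak m$, so they do not depend on $r$. At each such prime $P$, saturation has no effect, and
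$$K_rA_P=x_d^rA_P=K^rA_P .$$
Thus $\overline K$ is unmixed of height one and $\overline{K_r}=\overline K^{(r)}$. Taking $h=g$ and $h=x_d^r$ in (3) gives
$$\overline{\mathcal A}=g\,(A:\mathfrak m^n),\qquad\overline K^{(r)}=x_d^r\,(A:\mathfrak m^r). \tag{4}$$
With $r=n$, this proves (b).

### Minimality of the exponent in (a)

Let $m>d$. The minimal primes of $K$ differ from $\mathfrak m$ and have height $m-1\ge\operatorname{ht}\mathfrak m$. Hence $K\not\subseteq\mathfrak m$, and so $B'$ has a nonzero minor $w$ of size $d-1$. It remains nonzero in $A$, because $J\cap U=I_d(B)$ contains no nonzero form of $T$-degree $d-1$.

By (b), $gw^n/x_d^n$ is a nonzero element of $\overline{\mathcal A}$ of degree $0$. Its product with $x_d^{n-1}$ is nonzero of degree $n-1$, so it does not lie in $\overline{\mathcal L}=gA$. Thus $\mathfrak m^{n-1}\mathcal A\not\subseteq\mathcal L$.

### Part (c)

Let $m=d+1$. Then $J=(L)$, $A_0=U$ and $\overline K=(x_d,w)$, where $w=\det B'\ne0$. Put $\tau=w/x_d$. By (4) with $r=1$,
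$$A:\mathfrak m=A+A\tau. \tag{5}$$
Since $xB=0$ in $A$, Cramer's rule gives, for every column $v\in S^d$,
$$\det[B\mid v]=\tau\cdot(xv)\quad\text{in }A. \tag{6}$$
Hence $g_i=\tau^ig$ in $A$ for $0\le i\le n$. This element is nonzero, of degree $n-i$ and $T$-degree $i(d-1)+1$. It lies in $\overline{\mathcal A}$ by (b).

We show by induction on $i$ that
$$\overline{\mathcal A}_{n-i}=Ug_i\qquad(0\le i\le n). \tag{7}$$
The case $i=0$ follows from (2). Let $i\ge1$ and $h\in\overline{\mathcal A}_{n-i}$. By induction $x_lh\in Ug_{i-1}$ for every $l$. So (5) gives
$$h\in g_{i-1}(A:\mathfrak m)=Ag_{i-1}+Ag_i .$$
Comparing degrees, we get $h\in Ug_i$.

By (2) and (7), $\mathcal A=\mathcal L+(g_1,\dots,g_n)$ and $\mathcal F(I)=S/(\mathcal A+\mathfrak m)=U/(g_n)$.

It remains to compare this with the matrices $B_i$. If $(xB_i)\subseteq\mathcal A$, then $I_d(B_i)\subseteq\mathcal A:\mathfrak m=\mathcal A$ by Cramer's rule, and so $(xB_{i+1})\subseteq\mathcal A$. Starting from $(xB_1)=\mathcal L$, we obtain $\mathcal L+I_d(B_n)\subseteq\mathcal A$.

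Conversely, (6) applied to the columns of $B_i$ gives $\tau\,\overline{(xB_i)}\subseteq\overline{I_d(B_i)}$. So if $g_{i-1}\in(xB_i)$, then $g_i\in(L)+I_d(B_i)$. If moreover $i<n$, then $g_i$ and $(L)$ both lie in $\mathfrak m$, and hence
$$g_i\in(L)+\bigl(I_d(B_i)\cap\mathfrak m\bigr)\subseteq(xB_{i+1}).$$
Starting from $g_0\in(xB_1)$, we conclude that $g_1,\dots,g_n\in\mathcal L+I_d(B_n)$. This completes the proof of the theorem. ∎

## 5. Two by-products

Nothing above depends on this section. It shows that the same argument also recovers the numerical theorem of [BM] and its theorem on prime saturations.

**Corollary 3** ([BM, Theorem 1.6]). *If $m=d+1$, then the relation type of $I$ and the regularities with respect to the variables $T$ satisfy*
$$\operatorname{rt}(I)=\operatorname{reg}\mathcal F(I)+1=\operatorname{reg}\mathcal R(I)+1=n(d-1)+1 .$$

*Proof.* The values of $\operatorname{rt}(I)$ and $\operatorname{reg}\mathcal F(I)$ follow from (c). By (2) and (7), $\mathcal A/\mathcal L$ is a free $U$-module on $g_1,\dots,g_n$, so its regularity is $n(d-1)+1$. The ideal $\mathcal L$ properly contains the prime $(L)$ of height $d-1$. It is therefore a complete intersection of $d$ forms linear in $T$, and $\operatorname{reg}S/\mathcal L=0$. The sequence
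$$0\to\mathcal A/\mathcal L\to S/\mathcal L\to\mathcal R(I)\to0$$
gives $\operatorname{reg}\mathcal R(I)\le n(d-1)$. Equality holds because $\mathcal F(I)$ is a direct summand of the $U$-module $\mathcal R(I)$. ∎

**Corollary 4** ([BM, Theorem 1.1]). *Let $D$ be a Noetherian local ring containing $k$, and let $a=[a_1,\dots,a_d]$ be a regular sequence in $D$, with $d>0$. Let $M$ be a $d\times c$ matrix over $U$. Suppose that $Q'=(aM):(a)^\infty$ is a prime of height $c$ in $D[T]$. Then*
$$Q'=(aM):(a)=(aM)+I_d(M),$$
*and $I_d(M)$ is a prime of $U$ of height $\max\{0,c-d+1\}$. Moreover $\operatorname{ht}(Q'+(a))\ge c+1$, so $Q'$ is a geometric residual intersection.*

*Proof.* Consider the local map $R_{(x)}\to D$, $x_i\mapsto a_i$. Since $\operatorname{Tor}_1^{R_{(x)}}(k,D)=H_1(a;D)=0$, it is faithfully flat by the local flatness criterion [M, Theorem 22.3]. Put $Q=(xM)^{\rm sat}\subseteq S$. Then $Q'=QD[T]$, so $QR_{(x)}[T]$ is a prime of height $c$. The associated primes of $Q$ are homogeneous, so they survive in $R_{(x)}[T]$. Hence $Q$ itself is a prime of height $c$.

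By $(\ast)$ and Lemma 1, $Q=(xM):\mathfrak m=(xM)+I_d(M)$, and these equalities extend to $D[T]$. In particular, $\mathfrak q=I_d(M)=Q\cap U$ is prime.

If $c<d$, then $\mathfrak q=0$. Let $c\ge d$. The matrix $M$ has rank at most $d-1$ over $\kappa(\mathfrak q)$, so (F1) gives $c\le\operatorname{ht}\mathfrak q+d-1$. The reverse inequality is the classical bound $\operatorname{ht}I_d(M)\le c-d+1$ for a proper ideal of maximal minors [M, Theorem 13.10].

Finally, $Q+\mathfrak m=\mathfrak qS+\mathfrak m$ has height $\operatorname{ht}\mathfrak q+d\ge c+1$, and its extension $Q'+(a)$ has the same height. ∎
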